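\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\br}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}
\renewcommand{\tilde}{\widetilde}
\title[Sharp Asymptotics for Nonlocal KPP Equations in Periodic Media]
{Sharp Asymptotics for Nonlocal KPP Reaction-Diffusion Equations\\ in Periodic Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

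\begin{document}

\begin{abstract}
We determine the solutions of periodic KPP equations with algebraically decaying
nonlocal diffusion up to a relative error that tends to zero uniformly in space.
This gives the exact position and profile of the accelerating front and, when the
kernel has a limit at infinity, its asymptotic shape, which need not be convex.
\end{abstract}

\maketitle

\section{Introduction}

This paper describes the large time behavior, at every point of space, of the solution to
\begin{equation}\label{eq}
u_t+L^\alpha[u]=f(x,u)\ \text{ in }\ \RR^d\times(0,\infty),\qquad u(\cdot,0)=u_0 .
\end{equation}
Here $f$ is periodic in $x$ and of KPP type in $u$; see \eqref{f1} and \eqref{f2}.
Throughout, $\alpha>0$ and
\[
n:=d+\alpha,\qquad \br{x}:=1+|x|,\qquad \mu(x):=\partial_uf(x,0).
\]
The diffusion has the form
\begin{equation}\label{L}
L^\alpha[u](x)=L_0[u](x)+\int\big(u(x)-u(x+y)\big)K(x,y)\,dy,
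\end{equation}
where $K$ is periodic in $x$ and comparable to $\br y^{-n}$, and $L_0$ is a periodic
operator of short range; see \eqref{K} and \eqref{L0}. Neither symmetry nor continuity
of $K$ is required. Any singularity at $y=0$ is carried by $L_0$. Thus \eqref{L} includes
the fractional Laplacian and the anisotropic operators of order $\alpha\in(0,2)$ studied by
Souganidis and Tarfulea \cite{ST}, in which case $K$ is the original kernel for $|y|>1$.
It also includes convolution operators and their sums with second order elliptic operators.

We work in the invasion regime, where $L^\alpha-\mu$ has a positive periodic eigenfunction
$\phi$ with eigenvalue $\lambda_1<0$, and we set $\lambda:=|\lambda_1|$. The initial datum
is nonnegative, nontrivial and $O(|x|^{-n})$; see \eqref{eig} and \eqref{data}.

The main theorem of \cite{ST} states that, for data comparable to $\br x^{-n}$ and as
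$\epsilon\to0$,
\begin{equation}\label{log}
\epsilon\log u\big(\hat x|x|^{1/\epsilon},t/\epsilon\big)\to\min(0,\lambda t-n\log|x|)
\quad\text{locally uniformly},
\end{equation}
where $\hat x:=x/|x|$. It is also shown there that $u$ approaches the positive periodic
steady state $u^+$ behind the front. These results place the front at $|x|=R(t)e^{o(t)}$, with
\[
R(t):=e^{\lambda t/n},
\]
and do not describe the transition from $0$ to $u^+$. Our aim is to replace $e^{o(t)}$ by
the exact factor and to identify the transition.

Two objects enter the answer. The first is the \emph{profile} $\Phi(x,\zeta)$, $\zeta>0$,
constructed in Lemma~\ref{lem:profile}. It is periodic in $x$, the function
$\Phi(x,e^{\lambda t})$ solves the equation in \eqref{eq} for all $t\in\RR$, and
\begin{equation}\label{Phi}
\Phi(\cdot,\zeta)=\zeta\phi+O(\zeta^2)\ \text{ as }\zeta\to0,\qquad
\Phi(\cdot,\zeta)\to u^+\ \text{ as }\zeta\to\infty .
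\end{equation}
The second is the discounted population and its mass,
\begin{equation}\label{M}
\rho(x):=\int_0^\infty e^{-\lambda s}u(x,s)\,ds,\qquad M:=\int\rho(x)\,dx .
\end{equation}
We will see that $0<M<\infty$. This is a nonlinear effect, since the same integral diverges
for the linearized equation.

Our first theorem makes no assumption on $K$ and $u_0$ at infinity other than their size.

\begin{theorem}\label{thm1}
Assume \eqref{f1}, \eqref{f2}, \eqref{K}, \eqref{L0}, \eqref{eig} and \eqref{data}. Let $v$
solve the linear equation $v_t+L^\alpha[v]=\mu v$ with the bounded initial datum
\begin{equation}\label{g}
g(x):=\br x^nu_0(x)+\int\br y^nK(x,y)\rho(x+y)\,dy .
\end{equation}
Then, as $t\to\infty$,
\begin{equation}\label{main1}
\sup_{x\in\RR^d}\left|\frac{u(x,t)}{\Phi\big(x,\ \br x^{-n}v(x,t)/\phi(x)\big)}-1\right|\to0 .
\end{equation}
If \eqref{f3} also holds, the left side is $O(t^{-\delta})$ for some $\delta>0$.
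\end{theorem}

The function $e^{-\lambda t}v$ lies between two positive constants. Hence $u\to0$ exactly
when $|x|/R(t)\to\infty$, and $u/u^+\to1$ exactly when $|x|/R(t)\to0$. Moreover,
\eqref{log} holds with an error $O(\epsilon)$ which is uniform in $(x,t)$; see
Proposition~\ref{prop:bounds}.

When the tails oscillate slowly, the linear problem can be solved asymptotically. Let $\nu$
be the principal eigenfunction of the adjoint of $L^\alpha-\mu$, normalized to be a
probability measure on the unit cube $Q$, and scale $\phi$ so that $\int_Q\phi\,d\nu=1$; see
\eqref{nu}. Define the averaged kernel
\[
\overline K(x):=\int_QK(z,-x)\,d\nu(z).
\]

\begin{theorem}\label{thm2}
Assume \eqref{f1}, \eqref{f2}, \eqref{K}, \eqref{L0}, \eqref{eig}, \eqref{data} and
\eqref{slow}. Then, as $t\to\infty$,
\begin{equation}\label{main2}
\sup_{x\in\RR^d}\left|\frac{u(x,t)}{\Phi\big(x,\ e^{\lambda t}\,[\,u_0(x)+M\overline K(x)\,]\big)}-1\right|\to0 .
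\end{equation}
If \eqref{f3} also holds and the modulus in \eqref{slow} decays algebraically, the left side
is $O(e^{-\delta t})$ for some $\delta>0$.
\end{theorem}

A shape theorem follows.

\begin{corollary}\label{cor}
Under the assumptions of Theorem~\ref{thm1}, suppose that there are continuous functions
$\kappa_\infty$ and $g_\infty$ such that, as $|y|\to\infty$ and uniformly in $z$,
\begin{equation}\label{limits}
|y|^nK(z,y)-\kappa_\infty(z,\hat y)\to0\quad\text{and}\quad|y|^nu_0(y)-g_\infty(\hat y)\to0 .
\end{equation}
Let $A_\infty(e):=g_\infty(e)+M\int_Q\kappa_\infty(z,-e)\,d\nu(z)$. For $0<h<\sup u^+$, let
$\zeta_h$ be the unique solution of $\sup_x\Phi(x,\zeta_h)=h$. Then, in the Hausdorff distance,
\[
R(t)^{-1}\{x:\ u(x,t)>h\}\to\cW_h:=\big\{re:\ e\in\Sph,\ 0\le r\le(A_\infty(e)/\zeta_h)^{1/n}\big\}.
\]
The distance is $O(e^{-\delta t})$ if, in addition, \eqref{f3} holds, $\kappa_\infty$ and
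$g_\infty$ are H\"older continuous, and the convergence in \eqref{limits} has an algebraic rate.
\end{corollary}

Suppose that $u_0$ has compact support. Then $\cW_h$ depends on $u_0$ and $h$ only through a
dilation. For the fractional Laplacian it is a ball, however anisotropic the periodic reaction
is. For a kernel $\kappa_\infty(\hat y)|y|^{-n}$ it is a dilate of
$\{|\xi|^n\le\kappa_\infty(\hat\xi)\}$, so every symmetric star body with a continuous positive
radial function occurs. In contrast, the invasion shapes of exponentially bounded convolution
kernels are convex; see Alfaro, Du and Rossi \cite{ADR}.

Without \eqref{limits} the rescaled level sets may fail to converge, even in the class of
\cite{ST}. Take $f=u-u^2$ and the singular kernel $(2+\sin\log\br y)|y|^{-n}$. Then
$\Phi=\zeta/(1+\zeta)$, and Theorem~\ref{thm2} shows that $\{u(\cdot,t)=1/2\}$ is asymptotic
to the sphere whose radius solves $r^n=Me^t(2+\sin\log r)$. The ratio $r/R(t)$ keeps
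oscillating between $M^{1/n}$ and $(3M)^{1/n}$.

For the classical KPP equation on the line, Bramson \cite{Br} proved convergence to a traveling
wave, with a shift that depends on the initial datum. In \eqref{main2}, $\Phi$ takes the place
of the wave and $M$ that of the shift. Like the shift, $M$ is determined by the nonlinear
evolution and is not given in closed form in terms of $u_0$. By \eqref{mass}, the solution on
$[0,T]$ determines it up to $O(e^{-\alpha\lambda T/n})$.

Exponential propagation for fractional diffusion was proved by Cabr\'e and Roquejoffre
\cite{CR}. The scaling in \eqref{log} comes from M\'el\'eard and Mirrahimi \cite{MM}. Results
on this logarithmic scale were obtained in periodic media in \cite{ST}, by L\'eculier \cite{Le}
and by L\'eculier, Mirrahimi and Roquejoffre \cite{LMR}, and for homogeneous fat-tailed
convolution kernels by Bouin, Garnier, Henderson and Patout \cite{BGHP}. The most precise
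result that we know in periodic media is due to Cabr\'e, Coulon and Roquejoffre \cite{CCR}. For
the fractional Laplacian and $f=\mu(x)u-u^2$, they confine the low level sets between two
constant multiples of $R(t)$. A lattice analogue, for a homogeneous medium, is in Hu \cite{Hu1}.

More is known when the medium is homogeneous. For the fractional Laplacian and exponentially
decaying data, Roquejoffre and Tarfulea \cite{RT} proved that each level set lies at
$|x|=q_hR(t)(1+O(e^{-\delta t}))$ for some constant $q_h$. Their proof shows that the
derivatives of $u$ decay, which reduces \eqref{eq} to an ordinary differential equation. In a
periodic medium this reduction is not available, because $u$ oscillates on the unit scale for
all time. For a homogeneous equation on the line, Hu \cite[Section 6]{Hu2} recently expressed
the coefficient of the algebraic tail of $u(\cdot,t)$ through the discounted mass. The quantity
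behind $M$ therefore already appears there, and we claim no novelty for it in that setting.
Related limit theorems for the extremes of heavy-tailed branching processes are due to Durrett
\cite{Du}, to Bhattacharya, Maulik, Palmowski and Roy \cite{BMPR} for finitely many types, and to
Ren, Song and Zhang \cite{RSZ}, who also treat the associated one-dimensional KPP equation.

To our knowledge, the results above are the first to give the profile, the constant and the
shape of the front in a periodic medium, even for the fractional Laplacian. Theorem~\ref{thm1}
appears to be new in homogeneous media as well, since it needs no tail asymptotics.

The proof has three steps. In $(i)$ we show that $u$ is comparable to
$\min(1,e^{\lambda t}\br x^{-n})$, using the barriers of \cite{CCR} and an iteration in time as in
\cite{CR}. In $(ii)$ we compute $u$ ahead of the front by isolating a single jump from the
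invaded region. This is an analytic form of the ``one big jump'' principle of
\cite{Du,BMPR,RSZ}. In $(iii)$ we follow the solution through the nonlinear regime, comparing it
near each point with a periodic solution over a time window of suitable length. No derivative
of $u$ is estimated. We have not tried to optimize the exponents $\delta$.

\subsection*{Organization of the paper}
Section 2 contains the assumptions, four lemmas and the bounds of step $(i)$. In Section 3 we
state steps $(ii)$ and $(iii)$ as Propositions \ref{prop:far} and \ref{prop:match} and deduce
Theorem~\ref{thm1}. The two propositions are proved in Sections 4 and 5, and
Theorem~\ref{thm2} and Corollary~\ref{cor} in Section 6. Appendix A concerns the notion of
solution and verifies that the operators of \cite{ST} are admissible. Appendix B treats the
linearized semigroup, and Appendix C the profile.

\subsection*{Notation}
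We set $Q:=[0,1)^d$, $B_r:=B_r(0)$, $\gamma:=\min(\alpha,1)/2$ and $N:=n/\gamma$. The sup-norm
is $\|\cdot\|$, the complement of $D$ is $D^C$, and $u(t):=u(\cdot,t)$. We write $A\lesssim B$
if $A\le CB$, and $A\asymp B$ if also $B\lesssim A$. The positive constants $C$ and $\delta$
depend only on the equation and on $u_0$, and may change from line to line.

\subsection*{Terminology}
Periodic means $\ZZ^d$-periodic. Functions are Borel, and inequalities between them hold at
every point. Solutions are understood in the mild sense of Appendix A, which includes bounded
classical solutions.

\section{Assumptions and Preliminary Results}

The reaction $f:\RR^d\times[0,\infty)\to\RR$ satisfies
\begin{equation}\label{f1}
f\text{ is continuous, periodic in $x$, locally Lipschitz in $u$ uniformly in $x$, and }f(\cdot,0)=0 .
\end{equation}
Let $q(x,u):=f(x,u)/u$, so that $\mu(x)=q(x,0^+)$, and let $E(x,u):=\mu(x)u-f(x,u)$. The KPP
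condition is that, for some $\Lambda\ge1$,
\begin{equation}\label{f2}
q(x,\cdot)\text{ is strictly decreasing},\qquad f(x,u)\le0\ \text{ for }u\ge\Lambda,\qquad
E(x,u)\le\Lambda u^2\ \text{ for }u\le1 .
\end{equation}
It follows that $E$ is nonnegative and nondecreasing in $u$, and that $E\lesssim u^2$ on
bounded ranges of $u$. For the rates of convergence, and only for these, we assume that
\begin{equation}\label{f3}
\partial_uf\text{ and }\partial_u^2f\text{ are continuous on }\RR^d\times[0,\infty),\quad\text{and}\quad
\partial_uq<0\ \text{ for }u>0 .
\end{equation}

The kernel $K$ is periodic in $x$ and, for all $x$ and $y$,
\begin{equation}\label{K}
\Lambda^{-1}\le\kappa(x,y):=\br y^nK(x,y)\le\Lambda .
\end{equation}
The operator $-L_0$ generates a conservative Feller semigroup $T_t$, which commutes with
integer translations and satisfies
\begin{equation}\label{L0}
\int e^{|y-x|}\,T_t(x,dy)\le\Lambda\qquad\text{for all }x\in\RR^d\text{ and }0\le t\le1 .
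\end{equation}
Examples are given in Appendix A.

Let $S_t$ be the semigroup of the linearized equation $v_t+L^\alpha[v]=\mu v$. As in
\cite{ST}, we assume that there is a periodic $\phi$, bounded between positive constants, with
$(L^\alpha-\mu)\phi=\lambda_1\phi$ and $\lambda_1<0$; that is,
\begin{equation}\label{eig}
S_t\phi=e^{\lambda t}\phi\quad\text{with}\quad\lambda>0 .
\end{equation}
The initial datum is continuous and
\begin{equation}\label{data}
0\le g_0(x):=\br x^nu_0(x)\le\Lambda,\qquad u_0\not\equiv0 .
\end{equation}
In Theorem~\ref{thm2} we further require that, as $r\to\infty$,
\begin{equation}\label{slow}
\varrho(r):=\sup\big\{|\kappa(z,y)-\kappa(z,y')|+|g_0(y)-g_0(y')|:\ z\in\RR^d,\ |y|\ge r,\ |y-y'|\le|y|^{1/2}\big\}\to0 .
\end{equation}
For the fractional Laplacian and $u_0=O(|x|^{-n-\beta})$ with $\beta>0$, for instance, $\varrho$
decays algebraically.

It is convenient to divide by the eigenfunction. We set
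\[
w:=u/\phi\quad\text{and}\quad P_t\psi:=e^{-\lambda t}\phi^{-1}S_t(\phi\psi).
\]
Then $P_t$ is a Markov semigroup that commutes with integer translations. For a bounded
$\psi\ge0$, let $\phi\,\cN_t\psi$ be the solution to \eqref{eq} with initial datum $\phi\psi$.
With $F(x,w):=E(x,\phi(x)w)/\phi(x)$, Duhamel's formula reads
\begin{equation}\label{duh}
\cN_t\psi=e^{\lambda t}P_t\psi-\int_0^te^{\lambda(t-s)}P_{t-s}F(\cdot,\cN_s\psi)\,ds .
\end{equation}
The following form of the comparison principle is proved in Appendix A.

\begin{lemma}\label{lem:comp}
For bounded nonnegative $\psi_1,\psi_2$, $\theta\ge1$ and $t\ge0$,
\begin{equation}\label{comp}
\cN_t\psi_1\le\theta\,\cN_t\psi_2+e^{\lambda t}P_t(\psi_1-\theta\psi_2)_+ .
\end{equation}
Moreover, $e^{-Ct}P_t\psi_1\le\cN_t\psi_1\le e^{\lambda t}P_t\psi_1$, where $C$ also depends on an
upper bound for $\psi_1$.
\end{lemma}

The next two lemmas are proved in Appendix B. For $\psi\ge0$ and $R\ge1$, let
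\[
\psi^*(y):=\sup_{B_1(y)}\psi,\qquad H_R(x):=\min\big(1,(R/|x|)^n\big),\qquad
\tilde H_R(x):=\frac1{1+(|x|/R)^n}.
\]

\begin{lemma}\label{lem:kernel}
$(i)$ For $t\ge0$ and $\psi\ge0$,
$P_t\psi(x)\lesssim\br t^N\int\psi^*(y)\br{x-y}^{-n}dy$. In particular,
\begin{equation}\label{tail}
P_t\big(x,B_r(x)^C\big)\lesssim\br t^Nr^{-\alpha}\quad\text{and}\quad
\int\br{y-x}^\gamma P_t(x,dy)\lesssim\br t^N .
\end{equation}
$(ii)$ For $\psi\ge0$, $P_1\psi(x)\gtrsim\int_0^1\int\br{z-x}^{-n}P_s\psi(z)\,dz\,ds$.

$(iii)$ There is $C_0$ such that, for $R\ge1$, $t\le1$ and $H\in\{H_R,\tilde H_R\}$,
\[
\int|H(y)-H(x)|\,P_t(x,dy)\le C_0R^{-\gamma}H(x).
\]
\end{lemma}

\begin{lemma}\label{lem:mix}
For bounded $\psi$, $t\ge1$, $s\ge0$ and $x,y\in\RR^d$,
\begin{equation}\label{flat}
|P_{t+s}\psi(y)-P_t\psi(x)|\lesssim\big(\br{x-y}^\gamma+\br s^N\big)\,t^{-\gamma/2}\|\psi\| .
\end{equation}
There is a probability measure $\pi$ on $Q$ such that
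$\|P_t\psi-\int_Q\psi\,d\pi\|\lesssim e^{-\delta t}\|\psi\|$ for all periodic $\psi$ and $t\ge0$.
\end{lemma}

Multiplying $\phi$ by a constant does not change $P_t$. We choose this constant so that
$d\nu:=\phi^{-1}d\pi$ is a probability measure. Then $\int_Q\phi\,d\nu=1$ and, for periodic $\psi$,
\begin{equation}\label{nu}
\Big\|P_t(\psi/\phi)-\int_Q\psi\,d\nu\Big\|\lesssim e^{-\delta t}\|\psi\| .
\end{equation}
The profile is $\Phi:=\phi\Psi$ and the steady state is $u^+:=\phi w^+$, where $\Psi$ and $w^+$ are
given by the next lemma. Its proof is in Appendix C.

\begin{lemma}\label{lem:profile}
For each $\zeta>0$ the limit $\Psi(\cdot,\zeta):=\lim_{s\to\infty}\cN_s(e^{-\lambda s}\zeta)$ exists
and is periodic.

$(i)$ $\Psi$ is nondecreasing and $\Psi/\zeta$ is nonincreasing in $\zeta$, and
\[
\cN_t\Psi(\cdot,\zeta)=\Psi(\cdot,e^{\lambda t}\zeta),\qquad0\le\zeta-\Psi\lesssim\zeta^2,\qquad
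\Psi\asymp\min(1,\zeta).
\]
$(ii)$ The limit $w^+:=\Psi(\cdot,\infty)$ satisfies $\cN_tw^+=w^+$. For any $0<c_1<c_2$,
\[
\sigma(t):=\sup\{\|\cN_t\psi-w^+\|:\ c_1\le\psi\le c_2\}\to0\quad\text{as }t\to\infty,
\]
and the convergence is exponential under \eqref{f3}.

$(iii)$ If $\zeta<\zeta'$, then $\inf_x\big(\Psi(x,\zeta')-\Psi(x,\zeta)\big)>0$. Under
\eqref{f3}, this infimum is at least $e^{-C\zeta'}(\zeta'-\zeta)$.
\end{lemma}

We can now carry out step $(i)$.

\begin{proposition}\label{prop:bounds}
Assume \eqref{f1}, \eqref{f2}, \eqref{K}, \eqref{L0}, \eqref{eig} and \eqref{data}. Then, for
$x\in\RR^d$ and $t\ge1$,
\begin{equation}\label{bounds}
w(x,t)\asymp\min\big(1,e^{\lambda t}\br x^{-n}\big)\asymp H_{R(t)}(x).
\end{equation}
The upper bound holds for all $t\ge0$, and so does the lower bound if $u_0\gtrsim\br x^{-n}$.
\end{proposition}

\begin{proof}
Large constants are supersolutions to \eqref{eq}, so $w\le\bar w$ for some constant $\bar w$. By
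\eqref{data}, $w(0)\le\bar wH_{R_0}$ for some $R_0\ge1$. Suppose that $w(k)\le\bar wH_{R_k}$, and
define $R_{k+1}$ by $R_{k+1}^n=e^\lambda(1+C_0R_k^{-\gamma})R_k^n$. Lemmas \ref{lem:comp} and
\ref{lem:kernel}$(iii)$ give
\[
w(k+1)\le\bar w\min\big(1,\ e^\lambda(1+C_0R_k^{-\gamma})H_{R_k}\big)=\bar wH_{R_{k+1}} .
\]
Since $R_k\ge R(k)$, the product $\prod_k(1+C_0R_k^{-\gamma})$ converges, and so
$R_k\lesssim R(k)$. For $k\le t\le k+1$ we have $w(t)\le e^\lambda P_{t-k}w(k)\lesssim H_{R_k}$.
This proves the upper bound.

For the lower bound, let $\epsilon\le1$ and $H=\tilde H_R$. For $s\le1$ we have
$\cN_s(\epsilon H)\lesssim\epsilon H$. Since $H(y)^2\le H(x)^2+2|H(y)-H(x)|$, we also have
$P_s(H^2)\le H^2+2C_0R^{-\gamma}H$. Hence \eqref{duh} yields, for some $C_1\ge C_0$,
\[
\cN_1(\epsilon H)\ge\epsilon\big(pH-C_1\epsilon H^2\big),\qquad p=p(R):=e^\lambda(1-C_1R^{-\gamma}).
\]
Fix $R_1\ge1$ with $p(R_1)\ge e^{\lambda/2}$, and let $C_1\epsilon\le e^{\lambda/2}-1$. The convex
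function $H\mapsto p/(1+(p-1)H)$ lies below its chord on $[0,1]$. Therefore, for $R\ge R_1$,
\begin{equation}\label{step}
\cN_1(\epsilon\tilde H_R)\ge\epsilon\big(pH-(p-1)H^2\big)\ge\frac{\epsilon pH}{1+(p-1)H}
=\epsilon\tilde H_{p^{1/n}R}.
\end{equation}
By Lemmas \ref{lem:comp} and \ref{lem:kernel}$(ii)$,
\[
w(x,1)\gtrsim\br x^{-n}\int_0^1\int\br z^{-n}P_s\big(u_0/\phi\big)(z)\,dz\,ds .
\]
The double integral is positive, because $S_su_0\ge e^{-Cs}T_su_0$ and $T_su_0\to u_0$ uniformly
as $s\to0$. After decreasing $\epsilon$, we thus have $w(1)\ge\epsilon\tilde H_{R_1}$. Iterating
\eqref{step} gives $w(k)\ge\epsilon\tilde H_{R_k}$, where now $R_{k+1}^n=p(R_k)R_k^n$. These radii
grow geometrically, so $\prod_k(1-C_1R_k^{-\gamma})>0$ and $R_k\gtrsim R(k)$. For $k\le t\le k+1$
we have $w(t)\gtrsim P_{t-k}w(k)\gtrsim\tilde H_{R_k}$. Finally, if $u_0\gtrsim\br x^{-n}$, then
$w(0)\gtrsim\tilde H_{R_1}$, and the last step also covers $0\le t\le1$.
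\end{proof}

\section{Matching and Proof of Theorem \ref{thm1}}

Set
\[
m(s):=e^{-\lambda s}\int u(z,s)\,dz\quad\text{and}\quad
G(x,s):=e^{-\lambda s}\int\kappa(x,y)u(x+y,s)\,dy .
\]
Since $\int H_R\lesssim R^d$, Proposition~\ref{prop:bounds} gives
\begin{equation}\label{mass}
\|G(s)\|\le\Lambda m(s)\lesssim e^{-\lambda s}R(s)^d=R(s)^{-\alpha}.
\end{equation}
Hence $M=\int_0^\infty m(s)\,ds$ is finite and positive. The function in \eqref{g} is
$g=g_0+\int_0^\infty G(s)\,ds$, and $M/\Lambda\le g\le\Lambda(1+M)$.

Ahead of the front, the amplitude of $w$ is the bounded function
\begin{equation}\label{b}
b(t):=P_t(g_0/\phi)+\int_0^tP_{t-s}\big(G(s)/\phi\big)\,ds .
\end{equation}
This is the content of the first of the two main propositions. Both hold under the assumptions
of Theorem~\ref{thm1}.

\begin{proposition}\label{prop:far}
For $t\ge1$ and $|x|\ge R(t)$,
\[
\big|e^{-\lambda t}\br x^nw(x,t)-b(x,t)\big|\lesssim e^{\lambda t}|x|^{-n}+e^{-\delta t}.
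\]
\end{proposition}

The second says that, if the amplitude is close to a constant $A$ near $x$ shortly before the
front arrives, then the solution at $x$ follows the profile with that constant.

\begin{proposition}\label{prop:match}
Let $A_0\ge1$ and $\eta:=\alpha/(8n)$. For $1\le\tau\le\eta t$, $r:=e^{2\lambda\tau/\alpha}$,
$A\in[A_0^{-1},A_0]$ and $x\in\RR^d$,
\[
\left|\frac{w(x,t)}{\Psi(x,Ae^{\lambda t}\br x^{-n})}-1\right|\lesssim e^{-\delta\tau}+
\begin{cases}
\sup_{y\in B_r(x)}|b(y,t-2\tau)-A|&\text{if }|x|\ge R(t-\tau),\\[1mm]
\sigma(\tau)&\text{if }|x|<R(t-\tau).
\end{cases}
\]
The implied constant, and the constants $c_1,c_2$ defining $\sigma$, also depend on $A_0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $a(t):=P_t(g/\phi)=e^{-\lambda t}v(t)/\phi$. This function lies between two positive
constants, and
\[
b(t)-a(t)=\int_0^t(P_{t-s}-P_t)\big(G(s)/\phi\big)\,ds-\int_t^\infty P_t\big(G(s)/\phi\big)\,ds .
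\]
We use \eqref{flat} for $s\le t/2$, and the fact that $P_t$ is a contraction for $s>t/2$. By
\eqref{mass}, for $t\ge2$,
\[
\|b(t)-a(t)\|\lesssim t^{-\gamma/2}\int_0^{t/2}\br s^NR(s)^{-\alpha}ds+\int_{t/2}^\infty R(s)^{-\alpha}ds
\lesssim t^{-\gamma/2}.
\]
Let $t$ be large and $\tau:=\frac{\alpha}{8\lambda}\log t$, so that $1\le\tau\le\eta t$ and
$r=t^{1/4}$. For any $x$ and any $y\in B_r(x)$, the last estimate and \eqref{flat} give
\[
|b(y,t-2\tau)-a(x,t)|\lesssim(r^\gamma+\tau^N)\,t^{-\gamma/2}\lesssim t^{-\gamma/4}.
\]
Proposition~\ref{prop:match}, with $A=a(x,t)$, now bounds the left side of \eqref{main1} by
$C(t^{-\delta}+\sigma(\tau))$. Both assertions follow from Lemma~\ref{lem:profile}$(ii)$.
\end{proof}

\section{Proof of Proposition \ref{prop:far}}

We remove from the equation the jumps that end in a large ball around the origin, and treat
them as a source. The remaining evolution, started at $x$, essentially never sees the invaded
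region. It therefore acts only on functions of size $|x|^{-n}$, and on such functions it is
close to $S_t$.

\begin{proof}[Proof of Proposition \ref{prop:far}]
The left side is bounded by \eqref{bounds}, so we may assume that $t$ is large. Fix $x$ with
$\ell:=|x|\ge R(t)\ge16$. Let $\cK\psi(y):=\int K(y,z-y)\psi(z)\,dz$, and write
$\cK=\cK_{\rm in}+\cK_{\rm out}$ with $\cK_{\rm in}\psi:=\cK(\psi\one_{B_{\ell/2}})$. Let
$\tilde S_t$ be the semigroup of
\[
v_t+L_0[v]=\cK_{\rm out}v+(\mu-\cK1)v .
\]
Then $0\le\tilde S_t\le S_t$ as kernels, and Duhamel's formula gives
\begin{align}
u(t)&=\tilde S_tu_0+\int_0^t\tilde S_{t-s}\big(\cK_{\rm in}u(s)-E(\cdot,u(s))\big)\,ds,\label{D1}\\
S_s&=\tilde S_s+\int_0^s\tilde S_{s-s'}\,\cK_{\rm in}\,S_{s'}\,ds' .\label{D2}
\end{align}

\emph{Step 1.} We claim that, for $0\le s\le t$,
\begin{equation}\label{two}
\tilde S_s\one_{B_{\ell/4}}(x)\lesssim\ell^{-2n}\quad\text{and}\quad
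(S_s-\tilde S_s)1(x)\lesssim t^{N+1}e^{\lambda s}\ell^{-\alpha}.
\end{equation}
Consider the weight $\omega(y):=\exp\big(-\min(\ell/4,(|y|-\ell/4)_+)\big)$. It equals $1$ on
$B_{\ell/4}$ and takes its minimum value $e^{-\ell/4}$ on $B_{\ell/2}^C$. Hence
$\cK_{\rm out}\omega\lesssim\omega$. Since $\log\omega$ is $1$-Lipschitz, \eqref{L0} gives
$T_s\omega\le\Lambda\omega$ for $s\le1$. By \eqref{weight},
$\tilde S_s\omega(x)\le Ce^{Ct}e^{-\ell/4}$. The first bound follows, because $e^t\le\ell^{n/\lambda}$.

Points of $B_{\ell/4}(x)$ are at distance at least $\ell/4$ from $B_{\ell/2}$, so
\[
\cK_{\rm in}S_{s'}1\lesssim e^{\lambda s'}\big(\ell^{-\alpha}+\one_{B_{\ell/4}(x)^C}\big).
\]
The second bound follows from \eqref{D2}, the inequality $\tilde S\le S$ and \eqref{tail}.

\emph{Step 2.} Let $D:=B_{\sqrt\ell}(x)\subset B_{\ell/4}(x)$. Suppose that $\psi$ and $\bar\psi$
satisfy
\begin{equation}\label{pair}
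|\psi|\lesssim\br{\,\cdot\,}^{-n},\qquad\|\bar\psi\|\lesssim1,\qquad
|\br x^n\psi-\bar\psi|\lesssim\ell^{-\gamma/2}\ \text{ on }D .
\end{equation}
We claim that, for $0\le s\le t$,
\begin{equation}\label{replace}
\big|\br x^n\tilde S_s\psi(x)-S_s\bar\psi(x)\big|\lesssim t^{N+1}e^{\lambda s}\ell^{-\gamma/2}.
\end{equation}
Indeed, $\br x^n|\psi|\lesssim1+\ell^n\one_{B_{\ell/4}}$. Hence, by \eqref{two} and \eqref{tail},
\[
\br x^n\tilde S_s(|\psi|\one_{D^C})(x)+S_s(|\bar\psi|\one_{D^C})(x)\lesssim\ell^{-n}+t^Ne^{\lambda s}\ell^{-\alpha/2}.
\]
For the part on $D$, replacing $\br x^n\psi$ by $\bar\psi$ costs $Ce^{\lambda s}\ell^{-\gamma/2}$.
Replacing $\tilde S_s$ by $S_s$ then costs $Ct^{N+1}e^{\lambda s}\ell^{-\alpha}$, by \eqref{two}.
This proves \eqref{replace}.

\emph{Step 3.} The pair $(u_0,g_0)$ satisfies \eqref{pair}, since
$\br x^n/\br y^n=1+O(\ell^{-1/2})$ for $y\in D$. We check that the pair
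$(e^{-\lambda s}\cK_{\rm in}u(s),G(s))$ does as well, uniformly in $s$. The first two conditions
follow from \eqref{mass}, from $e^{-\lambda s}u(z,s)\lesssim\br z^{-n}$, and from the elementary
inequality
\begin{equation}\label{conv}
\int\br{y-z}^{-n}\br z^{-n}dz\lesssim\br y^{-n}.
\end{equation}
For $y\in D$ and $|z|<\ell/2$ we have $\br{z-y}\ge\ell/4$ and
$|\br{z-y}-\br x|\le\sqrt\ell+|z|$. Thus, for $y\in D$ and every $z$,
\[
\left|\frac{\br x^n}{\br{z-y}^n}\one_{B_{\ell/2}}(z)-1\right|
\lesssim\min\Big(1,\frac{\sqrt\ell+|z|}{\ell}\Big)\le\ell^{-\gamma/2}\br z^\gamma .
\]
Multiply by $e^{-\lambda s}\kappa(y,z-y)u(z,s)\lesssim\br z^{-n}$ and integrate in $z$. Since
$\gamma<\alpha$, this gives the third condition.

\emph{Step 4.} By \eqref{bounds},
$E(\cdot,u(s))\lesssim e^{2\lambda s}\ell^{-2n}+\one_{B_{\ell/4}}$. Hence, by \eqref{two},
\[
0\le\int_0^t\tilde S_{t-s}E(\cdot,u(s))(x)\,ds\lesssim e^{2\lambda t}\ell^{-2n}.
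\]
Inserting this and \eqref{replace} in \eqref{D1}, we obtain
\[
\br x^nu(x,t)=S_tg_0(x)+\int_0^te^{\lambda s}S_{t-s}G(s)(x)\,ds
+O\big(t^{N+2}e^{\lambda t}\ell^{-\gamma/2}+e^{2\lambda t}\ell^{-n}\big).
\]
The two main terms add up to $e^{\lambda t}\phi(x)b(x,t)$. Since $\ell\ge R(t)$, we have
$t^{N+2}\ell^{-\gamma/2}\lesssim e^{-\delta t}$, and the proof is complete.
\end{proof}

\section{Proof of Proposition \ref{prop:match}}

The argument uses the two terms of \eqref{comp} in different ways. Near $x$, the solution
differs from a periodic solution by a small relative error, and the flow does not amplify
relative errors. Away from $x$ the error is additive and may grow like $e^{2\lambda\tau}$. The
radius $r$ is chosen so that the tail of $P_{2\tau}$ compensates for this growth.

\begin{proof}[Proof of Proposition \ref{prop:match}]
Set $\zeta:=Ae^{\lambda t}\br x^{-n}$. By \eqref{bounds} and Lemma~\ref{lem:profile}$(i)$, the
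ratio $w(x,t)/\Psi(x,\zeta)$ is bounded, so we may assume that $\tau$ is large. The choice of
$\eta$ gives
\begin{equation}\label{scales}
\tau\le t/8,\qquad r\le R(t/4),\qquad r^{-\alpha}=e^{-2\lambda\tau}.
\end{equation}

\emph{The case $|x|\ge R(t-\tau)$.} Let $t_0:=t-2\tau$, $\zeta_0:=e^{-2\lambda\tau}\zeta$ and
$\Delta:=\sup_{B_r(x)}|b(t_0)-A|$. Note that $\zeta_0\lesssim e^{-\lambda\tau}$ and
$r/|x|\le e^{-\delta\tau}$. For $y\in B_r(x)$ we have $|y|\ge|x|/2\ge R(t_0)$ and
$e^{\lambda t_0}|y|^{-n}\lesssim e^{-\lambda\tau}$. Proposition~\ref{prop:far} and
Lemma~\ref{lem:profile}$(i)$ therefore give, for such $y$,
\[
w(y,t_0)=\zeta_0\big(1+O(\Delta+e^{-\delta\tau})\big)\quad\text{and}\quad
\Psi(y,\zeta_0)=\zeta_0\big(1+O(e^{-\lambda\tau})\big).
\]
We may assume that $\Delta$ is small, again because the ratio is bounded. Then, with
$\theta:=1+C(\Delta+e^{-\delta\tau})$,
\[
w(t_0)\le\theta\,\Psi(\cdot,\zeta_0)\quad\text{and}\quad\Psi(\cdot,\zeta_0)\le\theta\,w(t_0)
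\qquad\text{in }B_r(x).
\]
Recall that $\Psi(\cdot,\zeta_0)\le\zeta_0$ and $\cN_{2\tau}\Psi(\cdot,\zeta_0)=\Psi(\cdot,\zeta)$.
Applying \eqref{comp} in both directions, we get
\begin{equation}\label{both}
w(x,t)\le\theta\,\Psi(x,\zeta)+\mathcal E\quad\text{and}\quad\Psi(x,\zeta)\le\theta\,w(x,t)+\mathcal E,
\end{equation}
where
\[
\mathcal E:=e^{2\lambda\tau}P_{2\tau}\big[(w(t_0)+\zeta_0)\one_{B_r(x)^C}\big](x).
\]
Outside $B_{|x|/2}$ we have $w(t_0)\lesssim\zeta_0$, and we use \eqref{tail}. For the rest,
Lemma~\ref{lem:kernel}$(i)$ and \eqref{bounds} give
\[
P_{2\tau}\big[w(t_0)\one_{B_{|x|/2}}\big](x)\lesssim\tau^N\br x^{-n}\int H_{R(t_0)}
\lesssim\tau^N\zeta_0\,R(t_0)^{-\alpha}.
\]
Since $r\le R(t_0)$, it follows that
$\mathcal E\lesssim\tau^N\zeta\,r^{-\alpha}=\tau^Ne^{-2\lambda\tau}\zeta$. On the other hand,
$\zeta\lesssim e^{\lambda\tau}$, so
$\Psi(x,\zeta)\gtrsim\min(1,\zeta)\gtrsim e^{-\lambda\tau}\zeta$. Hence
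$\mathcal E\lesssim\tau^Ne^{-\lambda\tau}\Psi(x,\zeta)$, and \eqref{both} gives the claim.

\emph{The case $|x|<R(t-\tau)$.} Let $t_1:=t-\tau$ and $\zeta_1:=e^{-\lambda\tau}\zeta\ge2^{-n}/A_0$.
By \eqref{bounds} and Lemma~\ref{lem:profile}$(i)$, there are $0<c_1<c_2$, independent of $x$, $t$
and $\tau$, such that
\[
c_1\le\Psi(\cdot,\zeta_1)\le c_2\ \text{ and }\ w(t_1)\le c_2\ \text{ in }\RR^d,\qquad
w(t_1)\ge c_1\ \text{ in }B_{2R(t_1)}\supset B_r(x).
\]
Let $\psi:=\max(w(t_1),c_1)$. Both $\cN_\tau\psi$ and
$\Psi(\cdot,\zeta)=\cN_\tau\Psi(\cdot,\zeta_1)$ are within $\sigma(\tau)$ of $w^+$. Since
$\psi=w(t_1)$ in $B_r(x)$, \eqref{comp} and \eqref{tail} give
\[
0\le\cN_\tau\psi(x)-w(x,t)\le c_1e^{\lambda\tau}P_\tau\big(x,B_r(x)^C\big)\lesssim\tau^Ne^{-\lambda\tau}.
\]
The claim follows, because $\Psi(x,\zeta)\ge c_1$.
\end{proof}

\section{Proof of Theorem \ref{thm2} and Corollary \ref{cor}}

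\begin{proof}[Proof of Theorem \ref{thm2}]
We apply Proposition~\ref{prop:match}, for large $t$, with $\tau=\eta t$ and
\[
A=\br x^n\big(u_0(x)+M\overline K(x)\big)=g_0(x)+M\int_Q\kappa(z,-x)\,d\nu(z)\in[M/\Lambda,\Lambda(1+M)].
\]
Fix $x$ with $\ell:=|x|\ge R(t-\tau)\ge R(7t/8)$, and let $t_0:=t-2\tau$. We must compare
$b(t_0)$ with $A$ on $B_r(x)$.

Let $D:=B_{\sqrt\ell/2}(x)$. For $y'\in D$ and $|z|\le\sqrt\ell/2$, the point $z-y'$ is within
$\sqrt\ell$ of $-x$. Also, $e^{-\lambda s}\int_{|z|>\sqrt\ell/2}u(z,s)\,dz\lesssim\ell^{-\alpha/2}$ by
\eqref{bounds}. Hence, for $y'\in D$,
\[
|g_0(y')-g_0(x)|\le\varrho(\ell)\quad\text{and}\quad
|G(y',s)-m(s)\kappa(y',-x)|\lesssim m(s)\varrho(\ell)+\ell^{-\alpha/2}.
\]
By \eqref{scales}, $r\le\sqrt\ell/4$ for large $t$. So \eqref{tail} gives
$P_s(y,D^C)\lesssim t^N\ell^{-\alpha/2}$ for $y\in B_r(x)$ and $s\le t$. Inserting these bounds in
\eqref{b}, we find that, for $y\in B_r(x)$,
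\[
b(y,t_0)=g_0(x)\,P_{t_0}\Big(\frac1\phi\Big)(y)
+\int_0^{t_0}m(s)\,P_{t_0-s}\Big(\frac{\kappa(\cdot,-x)}{\phi}\Big)(y)\,ds
+O\big(\varrho(\ell)+t^{N+1}\ell^{-\alpha/2}\big).
\]
The semigroup now acts on periodic functions only. By \eqref{nu} and \eqref{mass}, the two main
terms add up to $A+O(e^{-\delta t})$. Proposition~\ref{prop:match} thus bounds the left side of
\eqref{main2} by
\[
C\big(e^{-\delta t}+\varrho(R(7t/8))+\sigma(\eta t)\big),
\]
and both assertions follow from Lemma~\ref{lem:profile}$(ii)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Lemma~\ref{lem:profile}, $\Phi^*(\zeta):=\sup_x\Phi(x,\zeta)$ is a continuous increasing
bijection of $(0,\infty)$ onto $(0,\sup u^+)$. So $\zeta_h$ is well defined.

If $|y-y'|\le|y|^{1/2}$ and $|y|>1$, then $|\hat y-\hat y'|\le2|y|^{-1/2}$. Hence \eqref{limits}
implies \eqref{slow}. It also implies that
$|x|^n(u_0(x)+M\overline K(x))/A_\infty(\hat x)\to1$ as $|x|\to\infty$. Multiplying $\zeta$ by
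$\theta\ge1$ multiplies $\Phi$ by a factor in $[1,\theta]$. Theorem~\ref{thm2} therefore gives
\begin{equation}\label{scaled}
u(x,t)=(1+o(1))\,\Phi\big(x,A_\infty(\hat\xi)|\xi|^{-n}\big),\qquad\xi:=x/R(t),
\end{equation}
uniformly for $|x|\ge R(t)^{1/2}$.

Fix a small $\epsilon>0$ and let $t$ be large. If $\xi\notin(1+\epsilon)\cW_h$, then
\[
u(x,t)\le(1+o(1))\,\Phi^*\big((1+\epsilon)^{-n}\zeta_h\big)<h .
\]
Conversely, $\Phi^*((1-\epsilon)^{-n}\zeta_h)>h$. By \eqref{scaled} and periodicity, every unit cube
contained in $R(t)(1-\epsilon)\cW_h\setminus B_{R(t)^{1/2}}$ contains a point where $u(\cdot,t)>h$.
Each point of $\cW_h$ is within $C\epsilon$ of a point $\xi'\in(1-2\epsilon)\cW_h$ with
$|\xi'|\ge\epsilon$. Since $A_\infty$ is continuous and positive, the unit cube centered at
$R(t)\xi'$ is such a cube. The Hausdorff distance is therefore at most $C\epsilon$ for large $t$.

Under the additional assumptions, $\varrho$ decays algebraically and the error in \eqref{scaled}
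is $O(e^{-\delta t})$. By Lemma~\ref{lem:profile}$(iii)$,
$|\Phi^*((1\pm\epsilon)^{-n}\zeta_h)-h|\gtrsim\epsilon$. Over the cubes above, $A_\infty(\hat\xi)$
varies by $O((\epsilon R(t))^{-\beta})$ for some $\beta>0$. So the same argument applies with
$\epsilon=e^{-\delta't}$ for a small $\delta'>0$.
\end{proof}

\appendix

\section{Mild Solutions and Admissible Operators}

A function $v$, bounded on bounded time intervals, solves $v_t+L_0[v]=V$ if
\[
v(t)=T_tv(0)+\int_0^tT_{t-s}V(s)\,ds\quad\text{pointwise}.
\]
It is a sub- or supersolution if this identity holds with a smaller or larger $V$. Since
$L^\alpha=L_0+\cK1-\cK$, with $\cK$ as in Section 4, this also defines solutions to \eqref{eq}.

We use the following standard facts on bounded perturbations. Let $B$ be the sum of a bounded
nonnegative kernel and the multiplication by a bounded function of $(x,t)$. The equation
$v_t+L_0[v]=Bv+V$ has a unique solution, given by the Picard series, and Duhamel's formula holds
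between any two choices of $B$. Multiplication by a $C^1$ function of $t$ obeys the product
rule. After multiplying by $e^{Ct}$ with $C$ large, all terms of the series are nonnegative
kernels. Hence the solution operator $S^B_t$ preserves order and is monotone in $B$. If a bounded
weight $\omega>0$ satisfies $T_t\omega\le C_1\omega$ for $t\le1$ and $|B|\omega\le C_1\omega$, then
summing the series and iterating in time gives
\begin{equation}\label{weight}
S_t^B\omega\le Ce^{Ct}\omega,\quad\text{with $C$ depending only on $C_1$}.
\end{equation}
For \eqref{eq}, local existence follows from the contraction principle. The difference of a
subsolution and a supersolution satisfies a linear inequality with a bounded coefficient, so the
comparison principle holds. Comparison with $0$ and with large constants gives global existence.

\begin{proof}[Proof of Lemma \ref{lem:comp}]
Let $u_i:=\phi\,\cN_t\psi_i$. By \eqref{f2}, $\theta f(x,u_2)\ge f(x,\theta u_2)$, so $\theta u_2$ is
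a supersolution. Since $E$ is nondecreasing in $u$, the difference $Z:=u_1-\theta u_2$ satisfies
$Z_t+L^\alpha[Z]\le cZ$ for a bounded function $c\le\mu$. Hence $Z(t)\le S_t(Z(0)_+)$, which is
\eqref{comp}. The last assertion follows from $(\mu-C)u_1\le f(x,u_1)\le\mu u_1$.
\end{proof}

Assumption \eqref{L0} is trivial for $L_0=0$. For uniformly elliptic second order operators
with periodic H\"older coefficients and no zeroth order term, it follows from the Gaussian upper
bound.

Now let $0<\alpha<2$, and consider the singular operator with a kernel $\tilde K(x,y)$ that is
periodic in $x$ and even in $y$. Suppose that $|y|^n\tilde K$ takes values in $[C_K^{-1},C_K]$ and
is H\"older continuous in $x$, uniformly in $y$. This includes the operators of \cite{ST}. Put
$K:=\tilde K$ for $|y|>1$ and $K:=(2C_K)^{-1}$ for $|y|\le1$. Then \eqref{K} holds, and \eqref{L}
holds with
\[
-L_0[\psi](x)=\frac12\int_{|y|\le1}\big(\psi(x+y)+\psi(x-y)-2\psi(x)\big)\frac{\kappa_0(x,y)}{|y|^n}\,dy,
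\qquad\kappa_0:=|y|^n(\tilde K-K).
\]
The function $\kappa_0$ lies between two positive constants, is even in $y$, and is H\"older
continuous in $x$ uniformly in $y$. Under these conditions, the closure in $C_0(\RR^d)$ of
$(-L_0,C_c^\infty)$ generates a conservative Feller semigroup. This is
\cite[Theorems 1.2 and 1.3]{GS}, in case (P3) with the L\'evy density $|y|^{-n}\one_{|y|\le1}$.
The semigroup commutes with integer translations because its generator does.

To check \eqref{L0}, let $\chi_k$ be smooth, with $\chi_k(s)=s$ for $s\le k$, constant for
$s\ge k+1$, and with $\chi_k'$ and $\chi_k''$ bounded uniformly in $k$. The function
$\omega_k(y):=\exp\chi_k(\sqrt{1+|y-x|^2})$ is the sum of a constant and a $C_c^\infty$ function,
and $|L_0[\omega_k]|\le C\omega_k$. Hence $T_t\omega_k\le e^{Ct}\omega_k$, and Fatou's lemma gives
\eqref{L0}. By Dynkin's formula, bounded classical solutions for these operators are mild
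solutions.

\section{Estimates for the Linearized Semigroup}

\begin{proof}[Proof of Lemma \ref{lem:kernel}]
Fix $y$ and let $\omega:=\br{\,\cdot-y}^{-n}$. Since
$\br{z-x}^{-n}\le\omega(z)/\omega(x)\le\br{z-x}^n$, \eqref{L0} gives
\begin{equation}\label{Tw}
T_t\omega\asymp\omega\quad\text{for }t\le1,\text{ uniformly in }y .
\end{equation}
By \eqref{conv}, $\cK\omega\lesssim\omega$. Thus \eqref{weight} gives
$P_t(x,B_1(y))\lesssim\br{x-y}^{-n}$ for $t\le1$. Integrating the inequality
\begin{equation}\label{cover}
\psi(z)\le|B_1|^{-1}\int\psi^*(y)\one_{B_1(y)}(z)\,dy
\end{equation}
against $P_t(x,dz)$, we obtain $(i)$ for $t\le1$.

Next we prove $(iii)$. Both choices of $H$ satisfy
\[
H(x)\asymp R^n(R+|x|)^{-n},\qquad|DH(x)|\lesssim\frac{H(x)}{R+|x|},\qquad H^*\lesssim H,\qquad\int H\lesssim R^d .
\]
Let $\ell:=R+|x|$. If $|y-x|\le\ell/2$, then $|H(y)-H(x)|\lesssim H(x)(|y-x|/\ell)^\gamma$. By the
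second bound in \eqref{tail} for $t\le1$, this region contributes at most $CR^{-\gamma}H(x)$. By
$(i)$ for $t\le1$, the region $|y-x|>\ell/2$ contributes at most
\[
C\ell^{-n}\int H+C\ell^{-\alpha}H(x)\lesssim R^{-\alpha}H(x).
\]
This proves $(iii)$. The same argument applies to every translate of $H$.

For general $t$, take $R:=\br t^{1/\gamma}$ and $H:=H_R(\cdot-y)\ge\one_{B_1(y)}$. Iterating $(iii)$
gives
\[
P_t(x,B_1(y))\le(1+C_0/\br t)^{\lceil t\rceil}H(x)\lesssim R^n\br{x-y}^{-n}=\br t^N\br{x-y}^{-n}.
\]
Together with \eqref{cover}, this proves $(i)$.

Finally, $\mu-\cK1$ is bounded, so Duhamel's formula gives
$S_1\psi\gtrsim\int_0^1T_{1-s}\cK S_s\psi\,ds$ for $\psi\ge0$. By \eqref{K} and \eqref{Tw},
$T_{1-s}\cK\psi'(x)\gtrsim\int\br{z-x}^{-n}\psi'(z)\,dz$ for all $\psi'\ge0$. This proves $(ii)$.
\end{proof}

The first part of the next proof is the classical binomial argument associated with the
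zero-two law of Ornstein and Sucheston \cite{OS}. The second part is Doeblin's argument.

\begin{proof}[Proof of Lemma \ref{lem:mix}]
Let $\|\psi\|\le1$. Denote by $Q_x$ the integer translate of $Q$ that contains $x$, and let
\[
\Pi\psi(x):=\int_0^1\int_{Q_x}P_s\psi(z)\,dz\,ds .
\]
This Markov operator commutes with integer translations, and $\Pi\psi$ is constant on each $Q_x$.
Let $\Theta$ be the translation by a coordinate unit vector, and $J:=(I+\Theta)/2$. By
Lemma~\ref{lem:kernel}$(ii)$, $P_1\ge\theta J\Pi$ for some $\theta\in(0,1)$. Thus
$P_1=\theta J\Pi+(1-\theta)\Pi'$, where $\Pi'$ is Markov and commutes with $\Theta$. Expanding the
$k$-th power, we find Markov operators $\Pi_{k,j}$ such that
\[
P_k=\sum_{j=0}^k\binom kj\theta^j(1-\theta)^{k-j}J^j\,\Pi_{k,j}.
\]
The binomial coefficients are unimodal, so
$\|(I-\Theta)J^j\|\le2^{1-j}\binom j{\lfloor j/2\rfloor}\le2(j+1)^{-1/2}$. The mean of $(j+1)^{-1}$
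under the binomial weights above is at most $(\theta k)^{-1}$. By the Cauchy--Schwarz inequality,
$\|(I-\Theta)P_k\|\le2(\theta k)^{-1/2}$.

Let $o_k$ be the supremum over $x$ of the oscillation of $P_k\psi$ on $Q_x$. The last bound and
$\|P_k\psi\|\le1$ imply that, for all $\xi,\xi'$ and $k\ge1$,
\begin{equation}\label{osc}
|P_k\psi(\xi)-P_k\psi(\xi')|\le o_k+\min\big(2,\,C\br{\xi-\xi'}k^{-1/2}\big)
\le o_k+C\br{\xi-\xi'}^\gamma k^{-\gamma/2}.
\end{equation}
Write $P_1=\frac\theta2\Pi+(1-\frac\theta2)\Pi''$, where $\Pi''$ is Markov and $\Pi''\le2P_1$. If
$Q_x=Q_y$, then
\[
P_{k+1}\psi(x)-P_{k+1}\psi(y)=\Big(1-\frac\theta2\Big)\iint\big(P_k\psi(\xi)-P_k\psi(\xi')\big)\,
\Pi''(x,d\xi)\,\Pi''(y,d\xi').
\]
By \eqref{osc} and \eqref{tail}, $o_{k+1}\le(1-\theta/2)o_k+Ck^{-\gamma/2}$. Hence
$o_k\lesssim k^{-\gamma/2}$. Writing $P_t=P_{\lfloor t\rfloor}P_{t-\lfloor t\rfloor}$, we deduce from
\eqref{osc} that
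\[
|P_t\psi(x)-P_t\psi(y)|\lesssim\br{x-y}^\gamma t^{-\gamma/2}\quad\text{for }t\ge1 .
\]
Since $P_{t+s}\psi(y)-P_t\psi(y)=\int(P_t\psi(\xi)-P_t\psi(y))P_s(y,d\xi)$, the estimate
\eqref{flat} follows from \eqref{tail}.

If $\psi$ is periodic, $o_k$ is the oscillation of $P_k\psi$ on $\RR^d$, and the same identity gives
$o_{k+1}\le(1-\theta/2)o_k$. The intervals $[\inf P_t\psi,\sup P_t\psi]$ are nested, so $P_t\psi$
converges exponentially to a constant, uniformly over $\|\psi\|\le1$. The projections of
$P_t(0,\cdot)$ to $Q$ therefore converge in total variation, and their limit is $\pi$.
\end{proof}

\section{The Profile and the Positive Steady State}

The construction below is the usual one for the strong unstable manifold of an equilibrium.

\begin{proof}[Proof of Lemma \ref{lem:profile}]
For a constant $c>0$ we have $\cN_tc\le e^{\lambda t}c$. By comparison, the periodic functions
$\cN_s(e^{-\lambda s}\zeta)$ are nonincreasing in $s$, so $\Psi$ exists and $\Psi\le\zeta$. For large
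$s$ we have $\phi e^{-\lambda s}\zeta\le\Lambda$, and hence $\phi\Psi\le\Lambda$. For $\zeta\le1$,
\eqref{duh} gives
\[
\cN_s(e^{-\lambda s}\zeta)\ge\zeta-C\zeta^2\int_0^se^{\lambda(s-s')}e^{2\lambda(s'-s)}ds'\ge\zeta-C\zeta^2 .
\]
The two monotonicity properties follow from \eqref{comp}, and $\Psi\asymp\min(1,\zeta)$ follows
from these bounds and monotonicity. By \eqref{comp},
$|\cN_t\psi_1-\cN_t\psi_2|\le e^{\lambda t}P_t|\psi_1-\psi_2|$, so $\cN_t$ is continuous under bounded
pointwise convergence. This gives $\cN_t\Psi(\cdot,\zeta)=\Psi(\cdot,e^{\lambda t}\zeta)$ and, letting
$\zeta\to\infty$, $\cN_tw^+=w^+$. We have proved $(i)$, and $w^+\asymp1$.

For $(ii)$, choose $\epsilon_0>0$ with $e^{-\epsilon_0}w^+\le c_1$ and $c_2\le e^{\epsilon_0}w^+$, and let
\[
\beta(\epsilon):=\min\big\{q(x,s)-q(x,e^\epsilon s):\ x\in\RR^d,\ e^{-\epsilon_0}\inf u^+\le s\le\sup u^+\big\}.
\]
By \eqref{f1} and \eqref{f2}, $\beta$ is Lipschitz on $[0,\epsilon_0]$, vanishes at $0$ and is
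positive elsewhere. Let $\epsilon(t)$ solve $\epsilon'=-\beta(\epsilon)$ with $\epsilon(0)=\epsilon_0$.
The functions $U^\pm:=e^{\pm\epsilon(t)}u^+$ satisfy
\[
U^\pm_t+L^\alpha[U^\pm]-f(x,U^\pm)=U^\pm\big(\mp\beta(\epsilon)+q(x,u^+)-q(x,e^{\pm\epsilon}u^+)\big).
\]
Thus $U^+$ is a supersolution and $U^-$ is a subsolution, and so
$\sigma(t)\lesssim\epsilon(t)\to0$. Under \eqref{f3}, $\beta(\epsilon)\gtrsim\epsilon$ on
$[0,\epsilon_0]$, and the decay is exponential.

For $(iii)$, let $Z(s):=\Psi(\cdot,e^{\lambda s}\zeta')-\Psi(\cdot,e^{\lambda s}\zeta)\ge0$ for $s\le0$.
The function $\phi Z$ solves the linearized equation with $\mu$ replaced by $\mu-c$, where
$c(x,s)\ge0$ is a bounded difference quotient of $E$. Hence
\[
Z(0)\ge\exp\Big(-\int_s^0\|c(s')\|\,ds'\Big)\,e^{-\lambda s}\inf Z(s).
\]
By $(i)$, $e^{-\lambda s}\inf Z(s)\to\zeta'-\zeta$ as $s\to-\infty$, so the right side is positive
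for $s$ sufficiently negative. Under \eqref{f3} we have $\partial_uE\lesssim u$ for $u\le\Lambda$,
and so $\|c(s')\|\lesssim e^{\lambda s'}\zeta'$. Letting $s\to-\infty$ gives the last assertion.
\end{proof}

\end{document}
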